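# A pathwise proof of the infinite rate limit for mutually catalytic branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klenke and Mytnik showed by self-duality that the one-colony mutually catalytic branching process converges in finite-dimensional distributions to a jump process as the branching rate tends to infinity. We give a short direct proof. The finite rate process and its limit are read off the same planar Brownian path, and an elementary two-sided bound shows that they are read off at nearly the same time. This also yields $L^p$-convergence for $p<2$. Neither duality nor the uniqueness or Markov property of the finite rate process is used.

## 1. Introduction and main results

### 1.1. Motivation

In [3], Dawson and Perkins studied two migrating populations, each of which branches at a rate equal to $\gamma$ times the local size of the other. Klenke and Mytnik [6] considered a single colony that exchanges mass with a fixed reservoir. More precisely, they considered the $[0,\infty)^2$-valued solution of

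$$
dY_{i,t}=c(\theta_i-Y_{i,t})\,dt+\sqrt{\gamma Y_{1,t}Y_{2,t}}\,dW_{i,t},\qquad i=1,2, \tag{1.1}
$$

where $c,\gamma\ge0$, $\theta\in[0,\infty)^2$ and $W_1,W_2$ are independent Brownian motions. Their main result ([6], Theorem 1.3) identifies the limit of $Y$ as $\gamma\to\infty$.

The proof in [6] rests on the self-duality of Mytnik [9]. One constructs a dual process for (1.1) and derives further dualities for the harmonic measure of the quadrant and for the limit process. One then shows that the duality functions determine convergence, passes to the limit in the dual, and uses the Markov property to go from one time to several. For systems of many colonies, convergence was shown by Klenke and Mytnik [7] and, with correlated noises, by Döring and Mytnik [4]. These two results also rely on self-duality. They hold in the Meyer–Zheng topology, which does not control fixed times.

In this paper, we compare the paths directly. The process $e^{ct}Y_t$ is the sum of an increasing deterministic function $z(t)$ and a planar Brownian motion $B$ run with a clock $A_t$. Since $Y$ is nonnegative, the clock cannot pass the time at which $z(t)+B$ leaves the quadrant. It cannot lag far behind that time either, because away from the axes it runs at a speed of order $\gamma$. Hence $e^{ct}Y_t$ is close to the exit point.

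Two ingredients of this argument come from [6], and we prove both again. The first is the construction of the limit process from Brownian exit points ([6], Theorem 1.6). The second is the time change with its upper bound, which is used there to estimate moments ([6], Section 3.3). What we add is the use of one Brownian motion for both purposes, together with the lower bound in Lemma 3.1.

In dimension one, the idea of identifying a jump limit through the clock of a Brownian time change is known. It was used by McCrickerd [8] for square-root diffusions, by Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini [2] for strong noise limits, and by Abi Jaber, Attal and Søjmark [1] for Volterra equations. We need no results from these works.

### 1.2. Results

Let $E:=[0,\infty)^2\setminus(0,\infty)^2$. For $y\in[0,\infty)^2$, denote by $Q_y$ the distribution of the point at which planar Brownian motion started at $y$ first meets $E$. In particular, $Q_y=\delta_y$ for $y\in E$.

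**Definition 1.1** ([6]). The infinite rate mutually catalytic branching process $X^{c,\theta}$ is the càdlàg Markov process on $E$ with transition kernels

$$
p_t(x,\cdot)=Q_{e^{-ct}x+(1-e^{-ct})\theta}.
$$

The existence of this process follows from Lemma 2.2 below. For each $\gamma\geq0$, let $Y^{\gamma,c,\theta}$ be any $[0,\infty)^2$-valued weak solution of (1.1). The following statements are Theorems 1.3 and 1.4 of [6].

**Theorem 1.2** (Infinite rate limit). *Let $c\ge0$, $\theta\in[0,\infty)^2$ and $x\in E$, and start all processes at $x$. Then $Y^{\gamma,c,\theta}\to X^{c,\theta}$ in finite-dimensional distributions as $\gamma\to\infty$.*

**Theorem 1.3** ($L^p$-convergence). *In the setting of Theorem 1.2, the following hold.*

(i) *For all $p\in[1,2)$, $\gamma,t\ge0$ and $i=1,2$,*

$$
\mathbf E\big[(Y^{\gamma,c,\theta}_{i,t})^p\big]\le\mathbf E\big[(X^{c,\theta}_{i,t})^p\big]<\infty .
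$$

(ii) *All of these processes can be realized on one probability space such that $Y^{\gamma,c,\theta}_t\to X^{c,\theta}_t$ in $L^p$ as $\gamma\to\infty$, for every $t\ge0$ and $p\in[1,2)$.*

### 1.3. Organization of the paper

In Section 2, we construct $X^{c,\theta}$ from a planar Brownian motion. In Section 3, we bound the clock of the finite rate process and deduce Theorems 1.2 and 1.3. Throughout, $c$, $\theta$ and $x\in E$ are fixed.

## 2. The strong construction

Inequalities between vectors are understood coordinatewise, and $\mathbf 1:=(1,1)$. Let $B$ be a planar Brownian motion with $B_0=0$. For $z\in\mathbb R^2$, define

$$
\tau_z:=\inf\{r\ge0:\ z+B_r\notin[0,\infty)^2\}.
$$

Note that $\tau_z$ is nondecreasing in $z$. For $z\ge0$, let $D_z:=z+B_{\tau_z}\in E$ be the exit point.

**Lemma 2.1.** *Fix $z\ge0$. Then $D_z$ has distribution $Q_z$ and, almost surely, $\tau_{z-\varepsilon\mathbf 1}\uparrow\tau_z<\infty$ as $\varepsilon\downarrow0$.*

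*Proof.* Almost surely, $z_i+B_i$ hits $0$ and takes negative values immediately afterwards. Hence $\tau_z$ is almost surely finite and equal to the first time at which $z+B$ is in $E$. This gives the distribution of $D_z$. It also shows that for $r<\tau_z$, both coordinates of $z+B$ have a positive minimum on $[0,r]$. Thus $\tau_{z-\varepsilon\mathbf 1}\ge r$ for all small $\varepsilon$. $\square$

Now define

$$
z(t):=x+(e^{ct}-1)\theta\qquad\text{and}\qquad X_t:=e^{-ct}D_{z(t)}. \tag{2.1}
$$

The function $z$ is continuous and nondecreasing.

**Lemma 2.2.** *$X$ is a version of $X^{c,\theta}$ started at $x$.*

*Proof.* Since $Q_x=\delta_x$, we have $X_0=x$ almost surely. The map $t\mapsto\tau_{z(t)}$ is nondecreasing. It is right continuous since the complement of $[0,\infty)^2$ is open. Hence $X$ is càdlàg.

Let $s\le t$. As $\tau_{z(s)}\le\tau_{z(t)}$, the point $D_{z(t)}$ is the exit point of the path $r\mapsto z(t)+B_{\tau_{z(s)}+r}$. This path starts at

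$$
y:=D_{z(s)}+z(t)-z(s)=e^{cs}X_s+(e^{ct}-e^{cs})\theta .
$$

Condition on the past of $B$ up to time $\tau_{z(s)}$, which determines $(X_u)_{u\le s}$. By the strong Markov property and Lemma 2.1, $D_{z(t)}$ has conditional distribution $Q_y$. By Brownian scaling, $X_t$ has conditional distribution $Q_{e^{-ct}y}=p_{t-s}(X_s,\cdot)$. $\square$

## 3. Convergence as $\gamma\to\infty$: Proofs of Theorems 1.2 and 1.3

### 3.1. The clock of the finite rate process

We use the Dambis–Dubins–Schwarz theorem in the following form (see [5], Theorem 18.4). Let $M=(M_1,M_2)$ be a continuous local martingale with $M_0=0$, $\langle M_1\rangle=\langle M_2\rangle=A$ and $\langle M_1,M_2\rangle=0$. Then, on an extension of the probability space, there exist a filtration $\mathcal G$ and a planar $\mathcal G$-Brownian motion $B$ such that $M_t=B_{A_t}$ for all $t$ and each $A_t$ is a $\mathcal G$-stopping time.

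Fix $\gamma$, write $Y=Y^{\gamma,c,\theta}$ and let $U_t:=e^{ct}Y_t$. By (1.1) and the product rule,

$$
U_{i,t}=z_i(t)+\int_0^t\sqrt{\gamma U_{1,s}U_{2,s}}\,dW_{i,s},\qquad i=1,2 .
$$

Applying the theorem to these two stochastic integrals, we get

$$
U_t=z(t)+B_{A_t},\qquad\text{where}\quad A_t=\gamma\int_0^tU_{1,s}U_{2,s}\,ds. \tag{3.1}
$$

We define $\tau_z$, $D_z$ and $X$ as in Section 2 from *this* Brownian motion $B$. Then

$$
Y_t-X_t=e^{-ct}\big(B_{A_t}-B_{\tau_{z(t)}}\big), \tag{3.2}
$$

and it remains to compare $A_t$ with $\tau_{z(t)}$.

**Lemma 3.1** (Bounds on the clock). *Let $t>0$ and $L:=1+ce^{ct}(\theta_1+\theta_2)$. For every $h\in(0,t]$, almost surely,*

$$
\min\big\{\tau_{z(t)-2Lh\mathbf 1},\ \gamma h^3\big\}\ \le\ A_t\ \le\ \tau_{z(t)} .
$$

*Proof.* Since $A$ is continuous and $A_0=0$, every $r\in[0,A_t]$ equals $A_s$ for some $s\le t$. Hence

$$
z(t)+B_r\ \ge\ z(s)+B_{A_s}=U_s\ \ge\ 0 .
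$$

This is the upper bound.

For the lower bound, assume that $A_t<\tau_{z(t)-2Lh\mathbf 1}$ and let $s\in[t-h,t]$. As $A_s\le A_t$, we have $z(t)+B_{A_s}\ge2Lh\mathbf 1$. By the choice of $L$, we have $z(t)-z(s)\le Lh\mathbf 1$. Subtracting gives $U_s\ge Lh\mathbf 1\ge h\mathbf 1$. Hence, by (3.1),

$$
A_t\ \ge\ \gamma\int_{t-h}^tU_{1,s}U_{2,s}\,ds\ \ge\ \gamma h^3 .\qquad\square
$$

### 3.2. Convergence of finite-dimensional distributions

*Proof of Theorem 1.2.* For $t>0$ and $\gamma\ge t^{-4}$, choose $h=\gamma^{-1/4}$ in Lemma 3.1. The lower bound becomes

$$
\ell_{\gamma,t}:=\min\big\{\tau_{z(t)-2L\gamma^{-1/4}\mathbf 1},\ \gamma^{1/4}\big\}.
$$

Hence, by (3.2), almost surely,

$$
|Y_t-X_t|\ \le\ R_{\gamma,t}(B):=\sup\big\{|B_r-B_{\tau_{z(t)}}|:\ \ell_{\gamma,t}\le r\le\tau_{z(t)}\big\}. \tag{3.3}
$$

Since $Y_0=X_0$, this also holds for $t=0$ with $R_{\gamma,0}:=0$.

The Brownian motion in (3.1) depends on $\gamma$. However, $R_{\gamma,t}$ is a function of the Brownian path alone, so its distribution can be computed from one fixed Brownian motion. For such a motion, Lemma 2.1 gives $\ell_{\gamma,t}\uparrow\tau_{z(t)}$ almost surely. By continuity of the path,

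$$
R_{\gamma,t}\longrightarrow0\qquad\text{almost surely under Wiener measure as }\gamma\to\infty. \tag{3.4}
$$

Now let $t_1,\dots,t_n\ge0$ and let $f:(\mathbb R^2)^n\to[0,1]$ be $1$-Lipschitz. By Lemma 2.2 and (3.3), for all large $\gamma$,

$$
\Big|\mathbf E\big[f(Y^{\gamma,c,\theta}_{t_1},\dots,Y^{\gamma,c,\theta}_{t_n})\big]-\mathbf E\big[f(X^{c,\theta}_{t_1},\dots,X^{c,\theta}_{t_n})\big]\Big|
\le\sum_{k=1}^n\mathbf E\big[1\wedge R_{\gamma,t_k}(B)\big].
$$

The right-hand side tends to $0$ by (3.4) and bounded convergence. $\square$

### 3.3. Convergence in $L^p$

*Proof of Theorem 1.3.* The case $t=0$ is trivial. Fix $t>0$ and $p\in[1,2)$, and write $\tau=\tau_{z(t)}$ and $B^*=\sup_{r\le\tau}|B_r|$. As in [6], the reflection principle and the independence of $B_1$ and $B_2$ give

$$
\mathbf P[\tau>r]=\prod_{i=1}^2\mathbf P\big[|B_{i,r}|\le z_i(t)\big]\le\frac{2z_1(t)z_2(t)}{\pi r}.
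$$

Hence $\mathbf E[\tau^{p/2}]<\infty$, and the Burkholder–Davis–Gundy inequality yields $B^*\in L^p$. In particular, $X_t\in L^p$.

(i) The martingale $(B_{r\wedge\tau})_{r\ge0}$ is dominated by $B^*$, and $A_t\le\tau$ by Lemma 3.1. Optional sampling gives $Y_t=\mathbf E[X_t\mid\mathcal G_{A_t}]$. The claim follows from Jensen's inequality.

(ii) Take a planar Brownian motion $B$ and an independent random variable $\xi$ that is uniform on $[0,1]$. For each $\gamma$, the pair (Brownian motion, solution) of Section 3.1 takes values in a product of Polish spaces. By the transfer theorem ([5], Theorem 6.10), there is a measurable map $\varphi_\gamma$ such that $(B,\varphi_\gamma(B,\xi))$ has the same distribution as this pair.

Let $Y^{\gamma,c,\theta}:=\varphi_\gamma(B,\xi)$ and define $X$ by (2.1). This construction does not depend on $t$ or $p$. For each $\gamma\ge t^{-4}$, inequality (3.3) holds almost surely, now with one and the same $B$. Since $R_{\gamma,t}(B)\le2B^*$, the claim follows from (3.4) and dominated convergence. $\square$

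**Remark 3.2** (Initial points outside $E$). The assumption $x\in E$ was used only to ensure that $X_0=Y_0$. For general $x\in[0,\infty)^2$, the process (2.1) has initial distribution $Q_x$, and the proofs above apply unchanged to all positive times. This recovers the extension noted in [6].

**Remark 3.3** (Other noise terms). As in [7], replace $\sqrt{Y_{1,t}Y_{2,t}}$ in (1.1) by $\sigma(Y_t)$, where $\sigma\ge0$ is measurable and bounded away from $0$ on compact subsets of $(0,\infty)^2$. Both theorems remain true, with the same limit, for any $[0,\infty)^2$-valued weak solutions.

Indeed, the clock is now $A_t=\gamma\int_0^te^{2cs}\sigma(Y_s)^2\,ds$, and the upper bound in Lemma 3.1 is unchanged. In the proof of the lower bound, for $s\in[t-h,t]$, the point $Y_s$ lies in the compact set

$$
K_h:=\big\{y\ge e^{-ct}h\mathbf 1:\ |y|\le|z(t)|+B^*\big\}\subset(0,\infty)^2 .
$$

Hence the lemma holds with $\gamma h\inf_{K_h}\sigma^2$ in place of $\gamma h^3$. Let $\ell_{\gamma,t}$ be the supremum of these lower bounds over rational $h\in(0,t]$. This is again a function of $B$ alone, and by Lemma 2.1 it increases to $\tau_{z(t)}$ almost surely. The rest of the argument is the same.

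## References

[1] Abi Jaber, E., Attal, E. and Søjmark, A. (2026). Volterra clocks and their pure-jump limits: hitting times of curved boundaries. arXiv:2605.29073.

[2] Bernardin, C., Chetrite, R., Chhaibi, R., Najnudel, J. and Pellegrini, C. (2018). Spiking and collapsing in large noise limits of SDEs. arXiv:1810.05629.

[3] Dawson, D. A. and Perkins, E. A. (1998). Long-time behavior and coexistence in a mutually catalytic branching model. *Ann. Probab.* **26** 1088–1138.

[4] Döring, L. and Mytnik, L. (2012). Mutually catalytic branching processes and voter processes with strength of opinion. *ALEA Lat. Am. J. Probab. Math. Stat.* **9** 1–51.

[5] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

[6] Klenke, A. and Mytnik, L. (2010). Infinite rate mutually catalytic branching. *Ann. Probab.* **38** 1690–1716.

[7] Klenke, A. and Mytnik, L. (2012). Infinite rate mutually catalytic branching in infinitely many colonies: construction, characterization and convergence. *Probab. Theory Related Fields* **154** 533–584.

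[8] McCrickerd, R. (2021). On spatially irregular ordinary differential equations and a pathwise volatility modelling framework. Ph.D. thesis, Imperial College London.

[9] Mytnik, L. (1998). Uniqueness for a mutually catalytic branching model. *Probab. Theory Related Fields* **112** 245–253.
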